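# Impossibility of dimension reduction in the nuclear norm via the three lines theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naor, Pisier and Schechtman proved that some $n$-point subsets of the trace class $S_1$ embed with distortion $\alpha$ only into subspaces of $S_1$ of dimension at least $n^{c/\alpha^2}$. We give a short, self-contained proof, which applies the three lines theorem to a product of random unitaries. It uses no change of density, operator monotonicity or uniform convexity. The same argument gives their stronger results on Lipschitz quotients and Markov convexity, and it works in the predual of any von Neumann algebra.

## 1. Introduction

Let $S_1$ be the space of trace-class operators on $\ell_2$, with the nuclear norm $\|A\|=\operatorname{tr}\sqrt{A^*A}$. It contains $\ell_1$ isometrically as the diagonal operators. The operators may be real or complex, but subspaces and dimensions are taken over $\mathbb R$. Logarithms are natural.

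**Throughout, $k\ge2$ is an integer and $X$ is an arbitrary linear subspace of $S_1$ with $\dim X\le k$.**

**Theorem 1** ([NPS, Theorem 1]). *For every $n$ there is an $n$-point set $\mathcal C_n\subset\ell_1\subset S_1$ such that, for every $\alpha\ge1$, if $\mathcal C_n$ embeds into $X$ with bi-Lipschitz distortion $\alpha$, then*
$$k\ge n^{c/\alpha^2},\qquad c=1/82 .$$

The convention $k\ge 2$ is implicit in [NPS]. It is necessary, because every finite metric space embeds into a line with some finite distortion.

### Previous work

Brinkman and Charikar [BC] proved a bound of this form for the target $\ell_1^k$. Lee and Naor [LN] gave a short proof of their result by uniform convexity, and Regev [R] gave one by entropy. The Lee–Naor method also handles the target consisting of all $k\times k$ matrices. The difficulty in Theorem 1 is that a $k$-dimensional subspace may consist of arbitrarily large matrices. Regev and Vidick [RV] later proved an incomparable result: an exponential lower bound on the matrix size when the distortion is $1+n^{-C}$.

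To my knowledge, the proof in [NPS] is the only previous proof of Theorem 1. It has four stages.

1. After truncating to matrices, it constructs a noncommutative Lewis basis of $X$, a variant of a result of Tomczak-Jaegermann [T].
2. Using this basis, Löwner's operator monotonicity theorem and Hölder's inequality for Schatten norms, it embeds $X$ into $S_q$ with distortion $k^{1-1/q}$.
3. It applies the sharp uniform convexity theorem of Ball, Carlen and Lieb [BCL] to bound the Markov convexity constant of $X$.
4. It compares this with the Markov convexity constant of the Laakso graphs [MN], which embed into $\ell_1$ by [GNRS].

### What is new

The contribution of this paper is the proof. A direct estimate of one scalar entire function (Section 2) replaces stages 1–3, after which stage 4 reduces to the triangle inequality (Section 3). Besides basic properties of the trace, these two sections use only the spectral theorem, Cramer's rule, Cauchy's estimate and the following textbook fact.

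> **Three lines theorem.** Let $F$ be an entire function that is bounded on the strip $0\le \operatorname{Im}z\le h$. If $|F|\le1$ on the lower edge and $|F|\le M$ on the upper edge, then $|F(z)|\le M^{\operatorname{Im}z/h}$ in the strip.

**Sections 2 and 3 are the entire proof of Theorem 1.** Sections 4 and 5 recover the two stronger statements, Theorems 2 and 3 of [NPS]. Section 6 extends all three theorems to von Neumann preduals. The embedding into $S_q$ is neither used nor reproved.

Several ingredients are borrowed. Riesz products with imaginary coefficients go back to Salem and Zygmund [SZ]. Bounding a linear term by combining a uniform estimate with a crude dimension-dependent one is the idea behind Pisier's logarithmic bound on the $K$-convexity constant [P2]. The point set is the diamond graph of [BC], in the Hamming cube realization used in [R]. The link between diamonds and martingales is known from work of Johnson and Schechtman [JS] and Ostrovskii [O].

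## 2. The key lemma

Let $\varepsilon_1,\varepsilon_2,\dots$ be independent uniform signs. A sequence is *predictable* if its $j$-th term depends only on $\varepsilon_1,\dots,\varepsilon_{j-1}$. A *dyadic martingale* is a sequence $f_0,\dots,f_m$ with $f_0$ constant and
$$f_j=f_{j-1}+\varepsilon_jd_j,$$
where $(d_j)$ is predictable.

**Lemma.** *Every dyadic martingale in the unit ball of $X$ satisfies*
$$\sum_{j=1}^m\mathbb E\|d_j\|\le 2e\sqrt{m\log k}.$$

**Proof.** The map $A\mapsto\frac12\begin{pmatrix}0&A\\A^*&0\end{pmatrix}$ is a real-linear isometry. We may therefore assume that $X$ consists of self-adjoint operators on a complex Hilbert space, whose norm we denote by $|\cdot|$.

Let $U_j=\operatorname{sgn}(d_j)$, with the convention $\operatorname{sgn}0=1$. Then $(U_j)$ is predictable, $U_j^*=U_j$, $U_j^2=I$ and $\operatorname{tr}(d_jU_j)=\|d_j\|$. For $z\in\mathbb C$ put
$$W(z)=e^{iz\varepsilon_mU_m}\cdots e^{iz\varepsilon_1U_1},\qquad F(z)=\mathbb E\operatorname{tr}\big(f_mW(z)\big).$$
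The function $F$ is entire. Writing $y=\operatorname{Im}z$, we claim that
$$\text{(a) } F'(0)=i\sum_j\mathbb E\|d_j\|,\qquad \text{(b) } |F|\le1\text{ on }\mathbb R,\qquad \text{(c) } |F(z)|\le k\,e^{my^2}.$$

For (a), note that $W'(0)=i\sum_j\varepsilon_jU_j$ and $\mathbb E[\varepsilon_jf_m\mid\varepsilon_1,\dots,\varepsilon_{j-1}]=d_j$.

For (b), note that $W(z)$ is unitary for real $z$, and $\|f_m\|\le1$.

For (c), fix $\varepsilon_1,\dots,\varepsilon_{j-1}$ and a vector $\xi$. Since $U_j^2=I$,
$$\mathbb E_{\varepsilon_j}\big|e^{iz\varepsilon_jU_j}\xi\big|^2=\mathbb E_{\varepsilon_j}\big\langle e^{-2y\varepsilon_jU_j}\xi,\xi\big\rangle=\cosh(2y)\,|\xi|^2\le e^{2y^2}|\xi|^2. \tag{1}$$
Applying this for $j=m,\dots,1$ gives $\mathbb E|W(z)\xi|^2\le e^{2my^2}|\xi|^2$. Now let $B$ be a nonrandom element of the unit ball of $X$, with orthonormal eigenvectors $\xi_p$ and eigenvalues $\lambda_p$. Then
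$$\mathbb E\big|\operatorname{tr}(BW(z))\big|\le\sum_p|\lambda_p|\,\mathbb E|W(z)\xi_p|\le e^{my^2}. \tag{2}$$
Choose a basis $(B_l)$ of $X$ in its unit ball that maximizes the absolute value of the determinant (an Auerbach basis). By Cramer's rule, every element of the unit ball has all its coordinates in $[-1,1]$. Hence
$$|\operatorname{tr}(f_mW(z))|\le\sum_l|\operatorname{tr}(B_lW(z))|$$
for every choice of signs. The sum has at most $k$ terms, so (2) gives (c).

To finish, put
$$h=\sqrt{\frac{\log k}{m}},\qquad r=\frac{h}{2\log k}\le h .$$
By (c), $|F|\le k^2$ on the strip $|y|\le h$. By (b) and the three lines theorem, applied above and below the real axis,
$$|F(z)|\le k^{2|y|/h}=e^{|y|/r}\qquad(|y|\le h).$$
Thus $|F|\le e$ on the circle $|z|=r$. Cauchy's estimate gives $|F'(0)|\le e/r=2e\sqrt{m\log k}$, which by (a) is the claim. ∎

## 3. Proof of Theorem 1

**The point set.** Let $m\ge1$ and $N=2^m$. We define *edges* recursively. Each edge is a pair $(u,v)$ of points of $\{0,1\}^N\subset\ell_1$ with $v=u+\mathbf 1_I$, where $I$ is a dyadic block of coordinates. Its *length* is $|I|$.

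The root edge is $(0,\mathbf 1_{\{1,\dots,N\}})$. If an edge $(u,v)$ has length at least $2$, and $I',I''$ are the halves of its block $I$, then its two *midpoints* are $u+\mathbf 1_{I'}$ and $u+\mathbf 1_{I''}$. These are at distance $|I|$ from each other. For each midpoint $w$, we declare $(u,w)$ and $(w,v)$ to be edges.

Let $D_m$ be the set of endpoints of all edges. Then
$$|D_m|\le2+2(1+4+\dots+4^{m-1})\le4^m .$$
For $n\le3$ the theorem holds for any $n$-point set, since $k\ge2$. For $n\ge4$, take
$$m=\lfloor\log_4n\rfloor\ge\frac{\log n}{\log16},$$
and let $\mathcal C_n$ be any $n$-point subset of $\ell_1$ containing $D_m$.

**The martingale.** After rescaling, an embedding $g:\mathcal C_n\to X$ with distortion $\alpha$ satisfies
$$\alpha^{-1}\|u-v\|_1\le\|g(u)-g(v)\|\le\|u-v\|_1 .$$
The *slope* $s(u,v)=(g(v)-g(u))/\|v-u\|_1$ of every edge therefore lies in the unit ball of $X$. If $w$ is a midpoint of $(u,v)$, then
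$$s(u,w)=s(u,v)-\Delta_w,\qquad s(w,v)=s(u,v)+\Delta_w,\qquad \Delta_w=\frac{g(u)-2g(w)+g(v)}{\|v-u\|_1}.$$
The two midpoints $w,w'$ satisfy
$$\|\Delta_w-\Delta_{w'}\|=\frac{2\|g(w)-g(w')\|}{\|w-w'\|_1}\ge\frac2\alpha .$$
So for each edge of length at least $2$ we can fix a midpoint $w$ with $\|\Delta_w\|\ge1/\alpha$.

Start at the root edge. At step $j=1,\dots,m$, pass from the current edge $(u,v)$ to $(u,w)$ if $\varepsilon_j=-1$ and to $(w,v)$ if $\varepsilon_j=1$, where $w$ is the fixed midpoint. The slopes of the successive edges form a dyadic martingale in the unit ball of $X$ with $\|d_j\|\ge1/\alpha$. The Lemma gives $m/\alpha\le2e\sqrt{m\log k}$, and therefore
$$\log k\ge\frac{m}{4e^2\alpha^2}\ge\frac{\log n}{82\,\alpha^2}.\qquad ∎$$

## 4. Quotients of subsets

A surjection $\phi:S\to\mathcal C$ between metric spaces is an *$\alpha$-Lipschitz quotient map* if there is $\lambda>0$ such that the closed balls satisfy
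$$B_{\mathcal C}(\phi(x),\lambda r)\subset\phi(B_S(x,r))\subset B_{\mathcal C}(\phi(x),\alpha\lambda r)\qquad(x\in S,\ r>0).$$

**Theorem 2** ([NPS, Theorem 2]). *If there is an $\alpha$-Lipschitz quotient map from a subset $S\subset X$ onto $\mathcal C_n$, then $k\ge n^{c/(64\alpha^2)}$, where $c=1/82$.*

We lift a random path, as in [MN], and show that the lift must bend wherever the path can fork, as in [M].

**Proof.** The case $n<16$ is trivial, so assume $m\ge2$. Rescale $S$ so that $\lambda=1$. Then $\phi$ is $\alpha$-Lipschitz. Moreover, whenever $x\in S$ and $w\in\mathcal C_n$ satisfy $\|w-\phi(x)\|_1\le1$, we can fix a point $\ell(x,w)\in\phi^{-1}(w)$ within distance $1$ of $x$.

To *traverse* an edge of length $1$, take a single step. To traverse a longer edge $(u,v)$, toss a fresh fair coin to choose a midpoint $w$, traverse $(u,w)$, and then traverse $(w,v)$. Traversing the root edge produces a random path $w_0,\dots,w_N$ in $D_m$. Fix $x_0\in\phi^{-1}(w_0)$ and put $x_t=\ell(x_{t-1},w_t)$.

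For a dyadic time interval $J=[a,b]\subset[0,N]$, the slope $s(J)=(x_b-x_a)/(b-a)$ lies in the unit ball of $X$. If $J$ has length at least $2$ and left and right halves $J_-,J_+$, define $d(J)$ by $s(J_\pm)=s(J)\pm d(J)$. For $1\le j\le m$, let $\delta_j$ be the average of $\mathbb E\|d(J)\|$ over the dyadic intervals of length $N/2^{j-1}$.

For each fixed path, the slopes obtained by repeatedly passing to a random half of $[0,N]$ form a dyadic martingale. Applying the Lemma and averaging over paths gives
$$\delta_1+\dots+\delta_m\le2e\sqrt{m\log k}. \tag{3}$$

Now let $J=[t-2r,t+2r]$ be a dyadic interval with $r\ge1$. Subtracting the slopes of its two middle quarters gives
$$\frac{x_{t+r}-(2x_t-x_{t-r})}{r}=2d(J)-d(J_-)-d(J_+). \tag{4}$$
Condition on the coins tossed strictly before time $t$. They determine the point $2x_t-x_{t-r}$ and the edge traversed during $J_+$. The point $w_{t+r}$ is equally likely to be either midpoint of this edge.

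These midpoints are at distance $2r$, so their fibres under $\phi$ are at distance at least $2r/\alpha$. The distances from $2x_t-x_{t-r}$ to the two fibres therefore sum to at least $2r/\alpha$. Hence the left side of (4) has expected norm at least $1/\alpha$.

Averaging over the intervals $J$ of a given length yields $1/\alpha\le2\delta_j+2\delta_{j+1}$ for $1\le j<m$. Summing over $j$ and using (3),
$$\frac m{2\alpha}\le\frac{m-1}{\alpha}\le8e\sqrt{m\log k}.$$
Thus $\log k\ge m/(256e^2\alpha^2)\ge c\log n/(64\alpha^2)$. ∎

## 5. Markov convexity

The Markov $2$-convexity constant $\Pi_2(X)$ is the least $\Pi$ such that
$$\sum_{p\ge0}\sum_{t\in\mathbb Z}4^{-p}\,\mathbb E\big\|g(\chi_t)-g(\widetilde\chi_t(t-2^p))\big\|^2\le\Pi^2\sum_{t\in\mathbb Z}\mathbb E\|g(\chi_t)-g(\chi_{t-1})\|^2$$
for every Markov chain $(\chi_t)$ and every map $g$ from its state space to $X$. Here $\widetilde\chi_t(s)$ equals $\chi_t$ for $t\le s$ and evolves independently, with the same transition probabilities, afterwards.

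**Theorem 3** ([NPS, Theorem 3]). $\Pi_2(X)\le1500\sqrt{\log k}$.

For this theorem only, we use Doob's $L_2$ maximal inequality and one general fact about normed spaces.

> **[MN, Proposition 2.1].** If a Banach space satisfies $2\|x\|^2+2\kappa^{-2}\|x'\|^2\le\|x+x'\|^2+\|x-x'\|^2$ for all $x,x'$, then its Markov $2$-convexity constant is at most $4\kappa$.

Only Step 1 below involves $S_1$. The other steps are standard stopping arguments and Pisier's renorming [P1].

**Proof.** Put $L=2e\sqrt{\log k}>1$. For a dyadic martingale write $Q_j=\sum_{l\le j}\|d_l\|^2$. This sequence is predictable.

*Step 1: weights.* Suppose that the martingale lies in the unit ball of $X$, and that $(a_j)$ is a nonnegative predictable sequence with $\sum_j a_j^2\le1$ pointwise. Then
$$\mathbb E\sum_ja_j\|d_j\|\le L. \tag{5}$$
To see this, replace $U_j$ by $a_jU_j$ in the definition of $W$. Now $|F'(0)|$ is the left side of (5), and (b) is unchanged. Let $W_j$ be the product of the rightmost $j$ factors of $W$. By the computation (1),
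$$\frac{|W_j(z)\xi|^2}{\prod_{l\le j}\cosh(2ya_l)}$$
has expectation $|\xi|^2$ for every $j$. The denominator is at most $e^{2y^2}$, so (c) holds with $m$ replaced by $1$. The last paragraph of the proof of the Lemma then gives (5).

*Step 2: martingales in the unit ball satisfy $\mathbb EQ_m\le6L^2$.* Such martingales have $\|d_j\|\le1$. Let $V\le m$ be the supremum of $\mathbb E\sum_j\|d_j\|^2$ over those of length at most $m$. Given one of them, set
$$T=\sum_j\|d_j\|^2\mathbf 1_{\{Q_j\le9L^2\}},\qquad a_j=\frac{\|d_j\|}{3L}\mathbf 1_{\{Q_j\le9L^2\}}.$$
By (5), $\mathbb ET\le3L^2$. If $Q_m>9L^2$, then $T>9L^2-1\ge6L^2$, so this event has probability at most $1/2$.

Whether $j$ is the first index with $Q_j>9L^2$ is decided by $\varepsilon_1,\dots,\varepsilon_{j-1}$. Given these signs, $f_{j-1},\dots,f_m$ is again a dyadic martingale in the unit ball. Hence $\mathbb EQ_m\le3L^2+V/2$. Taking the supremum gives $V\le6L^2$.

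*Step 3: arbitrary dyadic martingales in $X$.* Let
$$\rho_j=\max_{1\le l\le j}\max_\pm\|f_{l-1}\pm d_l\|.$$
This sequence is predictable and nondecreasing, and $\rho_m\le3\max_j\|f_j\|$. Doob's inequality gives $\mathbb E\rho_m^2\le36\,\mathbb E\|f_m\|^2$.

For $r>0$, the indices $j$ with $r<\rho_j\le2r$ form an interval, which is empty unless $\rho_m>r$. Conditionally on the signs preceding its first index, the steps in this interval form a stopped dyadic martingale in the ball of radius $2r$. Step 2 gives
$$\mathbb E\sum_j\|d_j\|^2\mathbf 1_{\{r<\rho_j\le2r\}}\le24L^2r^2\,\mathbb P(\rho_m>r).$$
Sum over $r\in\{2^p:p\in\mathbb Z\}$, noting that $d_j=0$ when $\rho_j=0$. With $K=34L$ we obtain
$$\mathbb EQ_m\le32L^2\,\mathbb E\rho_m^2\le K^2\,\mathbb E\|f_m\|^2. \tag{6}$$

*Step 4: renorming.* For $x\in X$ let
$$q(x)=\inf\ \mathbb E\Big[\|f_m\|^2-\frac{Q_m}{2K^2}\Big],$$
where the infimum is over dyadic martingales in $X$ of all finite lengths with $f_0=x$. By (6), Jensen's inequality and the constant martingale,
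$$\tfrac12\|x\|^2\le q(x)\le\|x\|^2 .$$
Also $q(tx)=t^2q(x)$ for real $t$. Joining martingales that start at $x+x'$ and $x-x'$ by an initial step from $x$ gives
$$2q(x)+K^{-2}\|x'\|^2\le q(x+x')+q(x-x').$$
In particular $q$ is midpoint convex and locally bounded, hence convex. So $\sqrt q$ is a norm, and it satisfies the hypothesis of the quoted proposition with $\kappa=\sqrt2K$. Returning to the original norm costs a factor $\sqrt2$. Therefore $\Pi_2(X)\le8K\le1500\sqrt{\log k}$. ∎

## 6. Other noncommutative $L_1$ spaces

**Proposition.** *The Lemma and Theorems 1–3 hold, with the same constants, for every subspace $X$ of dimension at most $k$ of the predual of any von Neumann algebra $\mathcal M$.*

**Proof.** Only the proofs of the Lemma and of (5) used operators. Send $\psi\in\mathcal M_*$ to the functional
$$T\mapsto\tfrac12\big(\psi(T_{12})+\overline{\psi(T_{21}^*)}\big)$$
on the $2\times2$ matrices over $\mathcal M$. This is a real-linear isometry into the Hermitian normal functionals, so we may assume that $X$ consists of such functionals.

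A Hermitian normal functional has a Jordan decomposition $\psi=\psi_+-\psi_-$ into positive functionals with orthogonal supports, and $\|\psi\|=\psi_+(1)+\psi_-(1)$. If $P$ is the support projection of $\psi_+$, then $U=2P-1$ is a self-adjoint unitary with $\psi(U)=\|\psi\|$. Use this in place of the sign, and put $F(z)=\mathbb E\,f_m(W(z))$.

Properties (a) and (b) follow as before. By (1), $\mathbb E\,W(z)^*W(z)\le e^{2my^2}I$. Every state $\omega$ satisfies $|\omega(W)|^2\le\omega(W^*W)$. Applying this to the normalizations of $\psi_\pm$ gives
$$\mathbb E|\psi(W(z))|\le\|\psi\|\,e^{my^2},$$
which replaces (2). The rest of the proof, including its weighted form (5), is unchanged. ∎

## References

[BC] B. Brinkman and M. Charikar, *On the impossibility of dimension reduction in $\ell_1$*, J. ACM 52 (2005), 766–788.

[BCL] K. Ball, E. Carlen and E. Lieb, *Sharp uniform convexity and smoothness inequalities for trace norms*, Invent. Math. 115 (1994), 463–482.

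[GNRS] A. Gupta, I. Newman, Y. Rabinovich and A. Sinclair, *Cuts, trees and $\ell_1$-embeddings of graphs*, Combinatorica 24 (2004), 233–269.

[JS] W. B. Johnson and G. Schechtman, *Diamond graphs and super-reflexivity*, J. Topol. Anal. 1 (2009), 177–189.

[LN] J. R. Lee and A. Naor, *Embedding the diamond graph in $L_p$ and dimension reduction in $L_1$*, Geom. Funct. Anal. 14 (2004), 745–747.

[M] J. Matoušek, *On embedding trees into uniformly convex Banach spaces*, Israel J. Math. 114 (1999), 221–237.

[MN] M. Mendel and A. Naor, *Markov convexity and local rigidity of distorted metrics*, J. Eur. Math. Soc. 15 (2013), 287–337; arXiv:0803.1697.

[NPS] A. Naor, G. Pisier and G. Schechtman, *Impossibility of dimension reduction in the nuclear norm*, Discrete Comput. Geom. 63 (2020), 319–345; arXiv:1710.08896. Theorem numbers refer to the arXiv version.

[O] M. I. Ostrovskii, *On metric characterizations of some classes of Banach spaces*, C. R. Acad. Bulgare Sci. 64 (2011), 775–784.

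[P1] G. Pisier, *Martingales with values in uniformly convex spaces*, Israel J. Math. 20 (1975), 326–350.

[P2] G. Pisier, *Sur les espaces de Banach $K$-convexes*, Séminaire d'Analyse Fonctionnelle 1979–1980, École Polytechnique, exposé 11.

[R] O. Regev, *Entropy-based bounds on dimension reduction in $L_1$*, Israel J. Math. 195 (2013), 825–832; arXiv:1108.1283.

[RV] O. Regev and T. Vidick, *Bounds on dimension reduction in the nuclear norm*, arXiv:1901.09480.

[SZ] R. Salem and A. Zygmund, *On lacunary trigonometric series*, Proc. Nat. Acad. Sci. USA 33 (1947), 333–338.

[T] N. Tomczak-Jaegermann, *Finite-dimensional subspaces of uniformly convex and uniformly smooth Banach lattices and trace classes $S_p$*, Studia Math. 66 (1980), 261–281.
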